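\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A weak Serrin-type criterion without the density]
{A weak Serrin-type criterion without any condition on the density for the 3D isentropic compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Serrin-type blowup criterion, in which the density does not appear, for the Cauchy problem of the three-dimensional isentropic compressible Navier--Stokes equations. For the pressure $P=a\rho^\gamma$, a strong solution can be continued as long as its velocity belongs to $L^s(0,T;L^r_w)$ with
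\[
\frac{2\gamma}{s}+\frac{3(\gamma+1)}{r}\le\gamma-1,\qquad \frac{3(\gamma+1)}{\gamma-1}<r<\infty .
\]
The case of equality is exactly the one invariant under the scaling of the system. At the endpoint $s=\infty$, $r=3(\gamma+1)/(\gamma-1)$, the same holds if the norm is small. Earlier Serrin-type criteria also assume a bound on the density or on the divergence of the velocity. Every $\gamma>1$ and all physical viscosities are covered, and the data may be large and contain vacuum.
\end{abstract}

\maketitle

\section{Introduction}
A viscous isentropic gas filling $\R^3$ obeys the compressible Navier--Stokes equations
\begin{equation}\label{CNS}
\begin{cases}
\pa_t\rho+\dv(\rho u)=0,\\
\pa_t(\rho u)+\dv(\rho u\otimes u)+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\dv u.
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $u$ is the velocity, and $P=a\rho^\gamma$ with $a>0$, $\gamma>1$ is the pressure. The constant viscosities satisfy
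\begin{equation}\label{visc}
\mu>0,\qquad 2\mu+3\lambda\ge0 .
\end{equation}
We study the Cauchy problem
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (\rho,u)\to(0,0)\ \text{ as }|x|\to\infty .
\end{equation}

Strong solutions exist for a short time, also in the presence of vacuum \cite{CCK}. They need not be global: Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS} constructed smooth solutions that implode in finite time. One therefore asks which quantities must become large at the maximal existence time $T^*$. For incompressible flows, the criterion of Ladyzhenskaya, Prodi and Serrin (see \cite{Serrin}) gives an answer in terms of a scale-invariant $L^s_tL^r_x$ norm of the velocity and nothing else. For \eqref{CNS}, the results closest to ours are the following. In each of them $T^*<\infty$.

\begin{itemize}
\item Huang--Li--Xin \cite{HLX1} showed that $\norm{\nabla u+\nabla u^t}_{L^1(0,T^*;L^\infty)}=\infty$.
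\item The same authors \cite{HLX2} obtained the Serrin-type criterion
\begin{equation}\label{HLX}
\lim_{T\to T^*}\big(\norm{\rho}_{L^\infty(0,T;L^\infty)}+\norm{\sqrt\rho\,u}_{L^s(0,T;L^r)}\big)=\infty,
\qquad \frac2s+\frac3r\le1,\quad 3<r\le\infty,
\end{equation}
and its variant with $\norm{\dv u}_{L^1(0,T;L^\infty)}$ in place of the norm of $\rho$. For heat-conducting flows see Huang--Li \cite{HL} and Feireisl--Wen--Zhu \cite{FWZ}.
\item When $\lambda<7\mu$, the density alone must blow up, by Sun--Wang--Zhang \cite{SWZ} and \cite{HLX2}. Wen--Zhu \cite{WZ} relaxed this to $\lambda<29\mu/3$.
\item On the torus, Choe--Yang \cite{CY} proved that $\norm{\rho}_{L^q}+\norm{\dv u}_{L^3}$ is unbounded for some large $q<\infty$.
\item Wang \cite{Wang} replaced $L^r$ in \eqref{HLX} by the weak space $L^r_w$, and the upper bound of $\rho$ by a bound in $L^q$ with $q$ large. Xie--Xu--Zhang \cite{XXZ} proved, without assuming finite mass, that
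\begin{equation}\label{XXZ}
\limsup_{T\to T^*}\big(\norm{\rho}_{L^\infty(0,T;L^q)}+\norm{u}_{L^s(0,T;L^r_w)}\big)=\infty
\end{equation}
for $q$ large and $\frac2s+\frac3r<1$, with equality allowed when $q=\infty$. They also treated the heat-conducting system.
\end{itemize}

All these continuation results either assume a bound on the density, or assume a bound on $\nabla u$ that controls the density directly through the continuity equation. This leaves open whether \eqref{CNS} has a Serrin criterion in the original sense, involving only an $L^s_tL^r_x$ norm of $u$. The aim of this paper is to prove such a criterion.

The right exponents are predicted by scaling. Put
\begin{equation}\label{exponents}
\alpha=\frac{2}{\gamma+1},\qquad \beta=\frac{2\gamma}{\gamma+1},\qquad p=\frac{3(\gamma+1)}2,\qquad r_0=\frac{3(\gamma+1)}{\gamma-1}.
\end{equation}
For every $R>0$, the system \eqref{CNS}, with the same $a,\mu,\lambda$, is invariant under
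\begin{equation}\label{scaling}
(\rho,u)(x,t)\longmapsto\big(R^{\alpha}\rho,\;R^{\beta-1}u\big)(Rx,R^\beta t).
\end{equation}
This map preserves the $L^p$ norm of the density. It preserves the $L^s_tL^r_x$ norm of the velocity exactly when $\frac{2\gamma}s+\frac{3(\gamma+1)}r=\gamma-1$.

We use the following notation. Integrals without a domain are over $\R^3$, and $\fint$ is an average. The norms of $L^n$ and of the Lorentz space $L^{n,q}$ are $\norm{\cdot}_n$ and $\norm{\cdot}_{n,q}$. In particular $L^n_w=L^{n,\infty}$ and $\norm{f}_{n,\infty}=\sup_{k>0}k|\{|f|>k\}|^{1/n}$. We set
\[
D^{2,q}=\{f\in L^1_{loc}:\nabla^2f\in L^q\},\qquad D^2=D^{2,2},\qquad D^1=\{f\in L^6:\nabla f\in L^2\}.
\]

\begin{defi}[Strong solutions]\label{def}
A pair $(\rho,u)$ is a strong solution on $[0,T]$ if it satisfies \eqref{CNS} almost everywhere and, for some $q\in(3,6]$,
\begin{gather*}
0\le\rho\in C([0,T];W^{1,q}),\qquad \rho_t\in C([0,T];L^q),\\
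u\in C([0,T];D^1\cap D^2)\cap L^2(0,T;D^{2,q}),\quad
\sqrt\rho\,u_t\in L^\infty(0,T;L^2),\quad u_t\in L^2(0,T;D^1).
\end{gather*}
\end{defi}

\noindent\textbf{Initial data.} As in \cite{HLX2}, we assume throughout that
\begin{equation}\label{initial}
\begin{gathered}
0\le\rho_0\in L^1\cap H^1\cap W^{1,q},\qquad u_0\in D^1\cap D^2,\\
-\mu\Delta u_0-(\mu+\lambda)\nabla\dv u_0+\nabla P(\rho_0)=\sqrt{\rho_0}\,f_0\quad\text{for some } f_0\in L^2 .
\end{gathered}
\end{equation}
By \cite{CCK}, such data give a unique strong solution on a maximal interval $[0,T^*)$.

Our results are the following two theorems.

\begin{thm}\label{thm1}
Assume \eqref{visc} and \eqref{initial}, and let $(\rho,u)$ be the strong solution of \eqref{CNS}, \eqref{data}. If $T^*<\infty$, then
\begin{equation}\label{main}
\lim_{T\to T^*}\norm{u}_{L^s(0,T;L^r_w)}=\infty
\end{equation}
for all $r\in(r_0,\infty)$ and $s\in[1,\infty]$ such that
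\begin{equation}\label{index}
\frac{2\gamma}{s}+\frac{3(\gamma+1)}{r}\le\gamma-1 .
\end{equation}
\end{thm}

\begin{rem}
In contrast with \eqref{HLX} and \eqref{XXZ}, nothing is assumed on the density, and in contrast with \cite{HLX1}, nothing is assumed on a derivative of $u$. For example, when $\gamma=5/3$ the norm $\norm{u(t)}_{r}$ is unbounded as $t\to T^*$ for every finite $r>12$.
\end{rem}

\begin{rem}
The range \eqref{index} is smaller than the range in \eqref{HLX}, and some such restriction is necessary. Let $a=(\gamma-1)/\gamma$ and $5/3<\gamma<1+2/\sqrt3$, with $\gamma$ outside a countable exceptional set. By \cite[Theorem 1.1]{MRRS}, there are imploding solutions with
\[
u\in L^\sigma(0,T^*;L^\infty),\qquad \sigma=\frac{3\gamma-1}{(3-\sqrt3)(\gamma-1)}>2 .
\]
Interpolation with the energy bound gives $u\in L^s(0,T^*;L^r)$ for any $s<\sigma$ and all large $r$. So the theorem would be false in the range $\frac2s+\frac3r\le1$. As $\gamma\uparrow1+2/\sqrt3$, the difference between $\sigma$ and $2\gamma/(\gamma-1)$ tends to zero, and the latter number is the threshold for $s$ in \eqref{index} as $r\to\infty$. We do not claim that \eqref{index} is optimal for a fixed $\gamma$.
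\end{rem}

\begin{thm}\label{thm2}
There is $\eps_0=\eps_0(a,\gamma,\mu,\lambda)>0$ such that, under the hypotheses of Theorem \ref{thm1}, $T^*<\infty$ implies
\[
\limsup_{t\to T^*}\norm{u(t)}_{r_0,\infty}\ge\eps_0 .
\]
\end{thm}

\begin{rem}
This corresponds to the small weak-$L^3$ criterion for incompressible flows (see \cite{KK}). We do not know whether a large bound in $L^\infty(0,T^*;L^{r_0})$ excludes blowup.
\end{rem}

We now describe the proof. From \cite{XXZ} we take the idea of estimating a norm of the density together with a norm of the derivatives of the velocity, while the weak Serrin norm enters through H\"older's inequality in Lorentz spaces. We also follow their route to the upper bound of $\rho$, through Hoff's estimate \cite{Hoff} and the effective viscous flux. In \cite{XXZ} this scheme relies on the assumed $L^q$ bound of the density. Our task is to produce a substitute for that bound.

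The classical tool for this is the transport equation for $(2\mu+\lambda)\log\rho+\Delta^{-1}\dv(\rho u)$, in which the pressure acts as a damping. It is used by Va\u{\i}gant--Kazhikhov \cite{VK}, Lions \cite{Lions} and Desjardins \cite{Des}. The obstacle is that we have no bound on $\Delta^{-1}\dv(\rho u)$. When studying the density at the level $R^{-\alpha}$, we therefore keep only the part of this potential that comes from distances below $R$. The discarded part is replaced by an average of the pressure at scale $R$. Both objects are controlled if the local energy is small in the scale-invariant sense, a condition in the spirit of \cite{CKN}. The argument then has three steps.
\begin{enumerate}
\item If the local energy is small at all scales up to $\ell$, then $\rho$ is bounded in the critical space $L^p_w$ (Lemma \ref{lem-levels}).
\item This bound controls the flux of energy. Since the pressure is nearly the same on concentric balls after averaging in time, the smallness extends to the scale $2\ell$ (Lemma \ref{lem-energy}). By induction it holds up to a scale that stays fixed as $t\to T^*$.
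\item Summing over all levels, we bound $\int P^3$ jointly with $\int\rho|\dot u|^2$ (Lemmas \ref{lem-P} and \ref{lem-Hoff}). This gives the upper bound of the density.
\end{enumerate}

Section 2 collects known facts and derives the truncated transport equation. Theorem \ref{thm1} is proved in Section 3, and Theorem \ref{thm2} in Section 4.

\section{Preliminary}
We write
\[
\nu=2\mu+\lambda,\quad m=\rho u,\quad E=\tfrac12\rho|u|^2+\tfrac{P}{\gamma-1},\quad G=\nu\dv u-P,\quad \dot f=f_t+u\cdot\nabla f .
\]
Note that $\nu>0$ and $\mu+\lambda>0$ by \eqref{visc}. Repeated indices are summed. The letter $K$ denotes positive constants that depend only on $a,\gamma,\mu,\lambda$ and the exponents involved. On each $[0,T]$ with $T<T^*$, the functions $\rho$ and $u$ are bounded and continuous, and $\rho\to0$ uniformly as $|x|\to\infty$.

\begin{lem}\label{lem-known}
Let $(\rho,u)$ be the maximal strong solution, and let $0<T<T^*$.

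(1) $\norm{\rho(T)}_1=\norm{\rho_0}_1$ and $\norm{E(T)}_1+\mu\int_0^T\norm{\nabla u}_2^2\,dt\le\norm{E(0)}_1$.

(2) There is $C_0$, independent of $T$, such that
\begin{equation}\label{Hoff}
\operatorname*{ess\,sup}_{(0,T)}\int\rho|\dot u|^2+\int_0^T\norm{\nabla\dot u}_2^2\,dt\le C_0+K\int_0^T\!\!\int(|\nabla u|^4+P^4).
\end{equation}

(3) If $T^*<\infty$, then $\norm{\rho}_{L^\infty(0,T^*;L^\infty)}+\norm{\sqrt\rho\,u}_{L^2(0,T^*;L^\infty)}=\infty$.
\end{lem}

\begin{proof}
Part (1) is conservation of mass and the energy inequality. Part (3) is \eqref{HLX} with $(s,r)=(2,\infty)$, see \cite[Theorem 1.1]{HLX2}. Part (2) is Hoff's computation \cite{Hoff}, carried out for strong solutions in \cite[Lemma 3.2]{HLX2} and \cite[Section 4]{CY}. Applying $\dot u_j[\pa_t+\dv(u\,\cdot)]$ to the $j$th momentum equation and integrating by parts gives, without using any bound on $\rho$,
\[
\frac12\frac{d}{dt}\int\rho|\dot u|^2+\mu\int|\nabla\dot u|^2\le K\int(|\nabla u|^2+P|\nabla u|)|\nabla\dot u| .
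\]
Young's inequality yields \eqref{Hoff}.
\end{proof}

Let $\M_Rf(x)=\sup_{0<L\le R}\fint_{B(x,L)}|f|$, and let $\M=\M_\infty$ be the Hardy--Littlewood maximal operator. The next facts are standard, see \cite{ONeil,Grafakos}.

\begin{lem}\label{lem-Lorentz}
(1) If $\frac1n=\frac1{n_1}+\frac1{n_2}$ and $\frac1q=\frac1{q_1}+\frac1{q_2}$, then $\norm{fh}_{n,q}\le K\norm{f}_{n_1,q_1}\norm{h}_{n_2,q_2}$.

(2) The operator $\M$ and Calder\'on--Zygmund operators are bounded on $L^{n,q}$ for $1<n<\infty$, $1\le q\le\infty$.

(3) If $f$ vanishes outside a set $A$ and $n<n_1$, then $\norm{f}_{n,q}\le K|A|^{\frac1n-\frac1{n_1}}\norm{f}_{n_1,\infty}$.

(4) $\norm{f}_{6,2}\le K\norm{\nabla f}_2$ for $f\in D^1$.
\end{lem}

Fix a radial function $\phi=\chi^2$ with $\chi\in C_c^\infty(B(0,1))$, $\int\phi=1$, and $\phi>0$ on $\overline{B(0,1/2)}$. Let $\phi_L=L^{-3}\phi(\cdot/L)$. Then $|\nabla\phi_L|^2\le KL^{-2}\phi_L$, and a covering argument gives
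\begin{equation}\label{cover}
\fint_{B(x,L)}f\le K\norm{\phi_L*f}_\infty\qquad\text{for }f\ge0 .
\end{equation}
For $R>0$ define
\[
\Gamma_R(z)=\int_0^R z\,\phi_L(z)\,\frac{dL}{L},\qquad \T_R^{ij}f=\pa_i\Gamma_R^j*f .
\]
The field $\Gamma_R$ is integrable, curl free and supported in $B(0,R)$. Since $\dv(z\phi_L)=-L\pa_L\phi_L$, its divergence is the Dirac mass minus $\phi_R$. Hence
\[
\T_R^{ij}f=\pa_i\pa_j\Delta^{-1}(f-\phi_R*f).
\]
In particular $\T_R^{ij}$ is bounded on $L^{n,q}$ for $1<n<\infty$, and $\T^{ij}_Rf(x)$ depends only on the values of $f$ in $B(x,R)$. We set
\[
\psi_R=\Gamma^j_R*m_j,\qquad \Sigma_R=\log(R^\alpha\rho)+\frac{\psi_R}{\nu},\qquad
\CC_R=u_i\T_R^{ij}m_j-\T_R^{ij}(u_im_j),
\]
with $\Sigma_R=-\infty$ where $\rho=0$, and $\Sigma_R^+=\max\{\Sigma_R,0\}$.

\begin{lem}\label{lem-identities}
For each $R>0$, almost everywhere in $\R^3\times(0,T^*)$,
\begin{gather}
\pa_t\psi_R=G-\phi_R*G-\T^{ij}_R(u_im_j),\label{psi-eq}\\
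\pa_t(\rho\Sigma_R^+)+\dv(\rho u\Sigma_R^+)+\frac{\rho P}{\nu}1_{\{\Sigma_R>0\}}=\frac{\rho}{\nu}\,(\CC_R-\phi_R*G)\,1_{\{\Sigma_R>0\}},\label{Sigma-eq}\\
\CC_R(x)=\int_0^R\!\!\int\pa_i\big(z_j\phi_L(z)\big)\big(u_i(x)-u_i(x-z)\big)m_j(x-z)\,dz\,\frac{dL}{L}.\label{C-rep}
\end{gather}
\end{lem}

\begin{proof}
As $\Gamma_R$ is curl free, $\Gamma^j_R*\Delta u_j=\Gamma_R^j*\pa_j\dv u$. Also $\Gamma_R^j*\pa_jf=f-\phi_R*f$. Convolving the momentum equation with $\Gamma_R$ therefore gives \eqref{psi-eq}. Since $u\cdot\nabla\psi_R=u_i\T_R^{ij}m_j$, we get $\dot\psi_R=G-\phi_R*G+\CC_R$. Where $\rho>0$ we have $\nu\dot\rho/\rho=-G-P$, so that
\[
\nu\dot\Sigma_R=\CC_R-\phi_R*G-P .
\]
On $[0,T]$, the functions $\rho$ and $\psi_R$ are bounded and locally in $W^{1,2}$ in space and time. The quantity $\rho\Sigma_R^+$ is a Lipschitz function of $(\rho,\psi_R)$ that vanishes for small $\rho$. Thus it has compact support in $x$, and the chain rule gives \eqref{Sigma-eq}.

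If the integral in \eqref{C-rep} is restricted to $L\in(\eta,R)$, it equals $\CC_R-\CC_\eta$. Moreover $\CC_\eta=u_i\,\Gamma_\eta^j*\pa_im_j-\Gamma^j_\eta*\pa_i(u_im_j)$ tends to $0$ in $L^2_{loc}$ as $\eta\to0$, because $\norm{\Gamma_\eta}_1\to0$. The integral converges absolutely since $u$ is H\"older continuous. This proves \eqref{C-rep}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
In this section $r_0\le r<\infty$, and $s\in(2,\infty]$ is defined by equality in \eqref{index}. The value $s=\infty$, for which $1/s=0$, is kept for use in Section 4. From \eqref{exponents} and \eqref{index},
\begin{equation}\label{relations}
\begin{gathered}
\alpha+\beta=2,\qquad \alpha\gamma=\beta\in(1,2),\qquad \alpha p=3,\qquad p>3,\\
1+\frac3r=\beta\Big(1-\frac1s\Big),\qquad \frac2s+\frac3r<1,\qquad \frac1p+\frac1r\le\frac13 .
\end{gathered}
\end{equation}
Let $g(t)=\norm{u(t)}_{r,\infty}$. Suppose that $T^*<\infty$ and that, for some $T_1<T^*$,
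\begin{equation}\label{small}
\norm{g}_{L^s(T_1,T^*)}\le\eps .
\end{equation}
We move the origin of time to $T_1$, and from now on $\rho_0$ and $E_0$ denote $\rho$ and $E$ at that time. Our goal is to prove, for $\eps$ small enough,
\begin{equation}\label{goal}
\sup_{0\le t\le T}\norm{\rho}_\infty+\int_0^T\norm{u}_\infty^2\,dt\le C\qquad\text{for all }T<T^* .
\end{equation}

Two small parameters $\delta,\eps\in(0,1]$ are used. The lemmas below impose finitely many smallness conditions on them, first on $\delta$ and then on $\eps$, which involve only $a,\gamma,\mu,\lambda,r$. The constants $K$ do not depend on $\delta$, $\eps$ or the solution. The constants $C$ may depend on these and on $T^*$, but never on $T$.

Fix $T<T^*$. We call a length $\ell>0$ \emph{admissible} if $\norm{\rho_0}_\infty\le\frac12\ell^{-\alpha}$ and
\begin{equation}\label{Morrey}
\fint_{B(x,L)}E(t)\le\delta L^{-\beta}\qquad\text{for all }x\in\R^3,\ 0<L\le\ell,\ 0\le t\le T .
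\end{equation}
The scaling \eqref{scaling} multiplies $E$ by $R^\beta$. It preserves \eqref{small} and turns an admissible $\ell$ into the admissible length $\ell/R$.

\subsection{Estimates on the density in $L^p_w$}
We begin with pointwise bounds for the terms in \eqref{Sigma-eq}. Let
\[
\Lambda_R=1+\log^+(R^\alpha\M_R\rho),\qquad \mathcal D=\big(\M|\nabla u|^{7/2}\big)^{2/7}.
\]

\begin{lem}\label{lem-pointwise}
If $\ell$ is admissible and $R\le\ell$, then on $\R^3\times[0,T]$
\begin{gather}
|\psi_R|\le K\delta^{1/2}\Lambda_R,\qquad |\CC_R|\le K\delta^{1/2}\Lambda_R\,\mathcal D,\label{pw1}\\
|\phi_R*G|\le K\delta R^{-\beta}+KgR^{-\beta(1-1/s)},\label{pw2}\\
\{\Sigma_R>0\}\subset\{R^\alpha\M_R\rho>1/2\}.\label{pw3}
\end{gather}
In particular, $\Sigma_R^+=0$ at $t=0$.
\end{lem}

\begin{proof}
Let $L\le R$ and $B=B(x,L)$. We have $|m|\le KE^{1/\beta}$ and $|m|\le(2\rho E)^{1/2}$. By \eqref{Morrey} and H\"older's inequality, these give
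\[
L\fint_B|m|\le K\delta^{1/\beta}\le K\delta^{1/2},\qquad
L\fint_B|m|\le K\delta^{1/2}\big(L^\alpha\M_R\rho(x)\big)^{1/2}.
\]
Integrating the smaller of the two bounds, we find
\[
\int_0^R\Big(L\fint_{B(x,L)}|m|\Big)\frac{dL}L\le K\delta^{1/2}\Lambda_R(x).
\]
The left side, multiplied by $K$, bounds $|\psi_R(x)|$. By Morrey's inequality, $|u(x)-u(y)|\le KL\,\mathcal D(x)$ for $y\in B$. Since $|\nabla(z\phi_L)|\le KL^{-3}$, the bound for $\CC_R$ follows from \eqref{C-rep}.

Next, $\phi_R*P\le K\delta R^{-\beta}$ by \eqref{Morrey}, and
$|\phi_R*\dv u|\le KR^{-1}\fint_{B(x,R)}|u|\le KgR^{-1-3/r}$.
With \eqref{relations} this gives \eqref{pw2}.

Finally, $\rho\le\M_R\rho$. Where $R^\alpha\M_R\rho\le1/2$ we have $\Lambda_R=1$, so $\Sigma_R\le-\log2+K\delta^{1/2}<0$ for $\delta$ small. This proves \eqref{pw3}. The last claim follows from $\norm{\rho_0}_\infty\le\frac12\ell^{-\alpha}$.
\end{proof}

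For $d\in(0,\infty]$ and $k>0$, with $B(x,\infty)=\R^3$, define
\[
N_d(k)=\sup_{0\le t\le T}\ \sup_{x\in\R^3}\ \sup_{k'\ge k}\ (k')^p\,\big|\{\rho(t)>k'\}\cap B(x,d)\big| .
\]
This is finite, since $\rho$ is bounded and has finite mass, and it is nonincreasing in $k$. As $\alpha p=3$, it is unchanged by \eqref{scaling} when $d$ and $k$ are rescaled accordingly.

\begin{lem}\label{lem-levels}
Let $\ell$ be admissible, $d\in\{\ell,\infty\}$ and $k_0=\frac14\ell^{-\alpha}$. Then
\begin{equation}\label{levels}
N_d(12k)\le\tfrac14\big(1+N_d(k)\big)\qquad\text{for all }k\ge k_0 .
\end{equation}
\end{lem}

\begin{proof}
By monotonicity, it is enough to bound $(12k)^p|\{\rho(t)>12k\}\cap B(x_0,d)|$ by the right side of \eqref{levels}, for all $k\ge k_0$, $t$ and $x_0$. Rescale with the $R\le\ell$ for which $R^{-\alpha}=4k$. We may then assume $k=1/4$ and $1\le\ell\le d$. Write $N=1+N_d(1/4)$, $\Sigma=\Sigma_1$, and
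\[
\varrho=(\rho-\tfrac14)^+1_{B(x_0,3d)},\qquad A=\{\M_1\rho>\tfrac12\}\cap B(x_0,2d),\qquad w=1_A\,\M_1\rho .
\]
Covering $B(x_0,3d)$ by balls of radius $d$ gives $\norm{\varrho}_{p,\infty}^p\le KN$. On $A$ we have $\M_1\rho\le\frac14+\M\varrho$, and therefore
\[
\tfrac12<w\le2\M\varrho,\qquad \rho\le w,\qquad \Lambda_1+\Sigma^+\le Kw\qquad\text{on }A .
\]
By Lemma \ref{lem-Lorentz}(2), $|A|+\norm{w}_{p,\infty}^p\le KN$. Since $p>3$, Lemma \ref{lem-Lorentz}(3) gives
\begin{equation}\label{w}
\norm{w}_{n,q}\le KN^{1/n}\qquad\text{for }1\le n\le3,\ q\ge1 .
\end{equation}

Take $0\le\zeta\le1$ with $\zeta=1$ on $B(x_0,d)$, support in $B(x_0,2d)$, and $|\nabla\zeta|\le K$. If $d=\infty$, take $\zeta=1$. Let $Y=\int\zeta\rho\Sigma^+$. By \eqref{Sigma-eq} and \eqref{pw3},
\begin{equation}\label{Y}
Y'+\frac a\nu\int_{\{\Sigma>0\}}\zeta\rho^{1+\gamma}\le K\int w|\phi_1*G|+K\int w^2|u|+K\int w|\CC_1| .
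\end{equation}
By \eqref{pw2} and \eqref{w}, the first term on the right is at most $K(\delta+g)N$. The second is at most $Kg\norm{w}_{2r',2}^2\le KgN$, where $r'=r/(r-1)<3/2$.

For the third term, write $\rho=\varrho+b$ on $B(x_0,3d)$, with $0\le b\le\frac14$ and $b=0$ elsewhere. Since $\T_1^{ij}$ has range $1\le d$, on $B(x_0,2d)$ we have
\[
\CC_1=\CC[\varrho]+\CC[b],\qquad\text{where }\ \CC[f]=u_i\T_1^{ij}(fu_j)-\T_1^{ij}(fu_iu_j).
\]
Let $\frac1n=\frac1p+\frac2r$. Lemma \ref{lem-Lorentz} gives
\[
\norm{\CC[b]}_{r/2,\infty}\le Kg^2,\qquad \norm{\CC[\varrho]}_{n,\infty}\le Kg^2N^{1/p}.
\]
By \eqref{relations}, both $r/2$ and $n$ are at least $3/2$, so \eqref{w} applies to their conjugate exponents. Hence
\[
\int w|\CC_1|\le Kg^2N^{1-2/r}\le Kg^2N .
\]

On the left of \eqref{Y} we use \eqref{pw1} and $\log^+\rho\le\rho^\gamma$. They give
$\rho\Sigma^+\le\rho^{1+\gamma}1_{\{\Sigma>0\}}+K\delta^{1/2}w^2$ on $B(x_0,2d)$. Altogether,
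\[
Y'+\frac a\nu Y\le K(\delta^{1/2}+g+g^2)N,\qquad Y(0)=0 .
\]
Since $s>2$, the integral of $g+g^2$ over any interval of length at most one is at most $2\eps$. Thus $Y\le K(\delta^{1/2}+\eps)N$ on the whole time interval.

The set $\{\rho>3\}\cap B(x_0,d)$ lies in $A$, and on it
\[
1\le\log\rho\le\Sigma^++K\delta^{1/2}\Lambda_1\le\rho\Sigma^++K\delta^{1/2}w .
\]
Integrating, we obtain $3^p|\{\rho>3\}\cap B(x_0,d)|\le K(\delta^{1/2}+\eps)N$. This is at most $N/4$ for $\delta$ and $\eps$ small.
\end{proof}

\begin{cor}\label{cor-weak}
Let $\ell$ be admissible. Then for all $x\in\R^3$ and $t\in[0,T]$,
\begin{equation}\label{weak-local}
\norm{\rho(t)1_{B(x,\ell)}}_{p,\infty}\le K .
\end{equation}
Moreover, there is $k_1$, depending only on $\ell$, $\gamma$ and $\norm{\rho_0}_1$, such that
\begin{equation}\label{weak-global}
\norm{\rho(t)1_{\{\rho(t)>k_1\}}}_{p,\infty}\le1 .
\end{equation}
\end{cor}

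\begin{proof}
Let $V_d=\sup_{t,x}|\{\rho(t)>k_0\}\cap B(x,d)|$. Then $N_d(k_0)\le N_d(12k_0)+(12k_0)^pV_d$, and \eqref{levels} gives
\[
N_d(k_0)\le1+2(12k_0)^pV_d .
\]
For $d=\ell$ we have $k_0^p|B(x,\ell)|\le K$. This bounds both $N_\ell(k_0)$ and the contribution of the levels below $k_0$, and proves \eqref{weak-local}. For $d=\infty$ we have $V_\infty\le\norm{\rho_0}_1/k_0$. Iterating \eqref{levels} gives $N_\infty(12^jk_0)\le4^{-j}N_\infty(k_0)+\frac13$. So \eqref{weak-global} holds with $k_1=12^jk_0$ and $j$ large.
\end{proof}

\subsection{Estimates on the local energy}
The next lemma improves \eqref{Morrey} and extends it to a larger scale.

\begin{lem}\label{lem-energy}
Let $\ell$ be admissible. Then for $0<R\le2\ell$, $x\in\R^3$ and $t\in[0,T]$,
\begin{equation}\label{improved}
\fint_{B(x,R)}E(t)\le K\norm{E_0}_\infty+K\eps^{1/2}R^{-\beta}.
\end{equation}
\end{lem}

\begin{proof}
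By scaling, we may assume $R=1$ and $\ell\ge1/2$. By \eqref{weak-local} and covering, $\fint_B\rho^n\le K$ for each $n<p$ and every ball $B$ of radius at least one. Put
\[
\EE(L)=\max\Big\{\norm{E_0}_\infty,\ \sup_{0\le t\le T}\norm{\phi_L*E(t)}_\infty\Big\},\qquad \eps_L=\eps L^{-3/r}.
\]
We claim that
\begin{equation}\label{recursion}
\EE(L/2)\le\EE(L)+K\eps_L^{1/2}\big(1+\EE(L)\big)\qquad\text{for }L\ge2 .
\end{equation}
Fix $x$ and $t$, and let $B=B(x,L)$, $\tau=L\eps_L^{-1/2}\ge1$ and $I=[\max\{0,t-\tau\},t]$. All convolutions below are evaluated at $x$.

\emph{Step 1: the fluxes.} Let $g_L=L^{-3/r}g$. H\"older's inequality and Lemma \ref{lem-Lorentz}(3) give
\[
\fint_B\rho^i|u|^j\le Kg_L^j\quad\text{if }\ \frac ip+\frac jr<1,\qquad\quad
\int_Ig_L^j\,dt\le\tau\eps_L\quad\text{if }1\le j\le s .
\]
By \eqref{relations} and $\gamma/p<2/3$, the first bound applies to $(i,j)=(0,1)$, $(0,2)$, $(1,2)$, $(1,3)$ and $(\gamma,1)$. If $s\ge3$, the second bound applies to all of these as well. If $s<3$, then $r>9$, so the first bound also applies to $(1,4)$, and by \eqref{cover}
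\[
\fint_B\rho|u|^3\le\Big(\fint_B\rho|u|^2\Big)^{1/2}\Big(\fint_B\rho|u|^4\Big)^{1/2}\le K\EE(L)^{1/2}g_L^2 .
\]
In both cases,
\begin{equation}\label{flux}
\int_I\fint_B\big(|u|+|u|^2+\rho|u|^2+E|u|\big)\le K\tau\eps_L\big(1+\EE(L)\big).
\end{equation}

\emph{Step 2: the local energy cannot grow quickly.} The energy density satisfies
\[
E_t+\dv\big((E+P)u\big)=u\cdot\big(\mu\Delta u+(\mu+\lambda)\nabla\dv u\big).
\]
Convolve with $\phi_{L/2}$ and integrate by parts. The terms containing $|\nabla\phi_{L/2}||u||\nabla u|$ are absorbed by the dissipation, at the cost of $KL^{-2}\fint_B|u|^2$. Hence
\[
\frac{d}{dt}\,\phi_{L/2}*E\le\frac KL\fint_B\big(E|u|+|u|^2\big).
\]
By \eqref{flux} and the choice of $\tau$, for every $t'\in I$,
\begin{equation}\label{monotone}
\phi_{L/2}*E(t)\le\phi_{L/2}*E(t')+K\eps_L^{1/2}\big(1+\EE(L)\big).
\end{equation}
If $t\le\tau$, we take $t'=0$ and obtain the bound required in \eqref{recursion}.

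\emph{Step 3: comparison of the pressure at two scales.} Let $t>\tau$, so that $|I|=\tau$. Subtracting \eqref{psi-eq} at the scales $L$ and $L/2$ gives
\[
\phi_{L/2}*P=\phi_L*P+\nu(\phi_{L/2}-\phi_L)*\dv u-\pa_t(\psi_L-\psi_{L/2})-(\T_L^{ij}-\T_{L/2}^{ij})(u_im_j).
\]
The kernel $\Gamma_L-\Gamma_{L/2}$ is smooth and supported in $B(0,L)$. It is bounded by $KL^{-2}$, and its gradient by $KL^{-3}$. Since $|m|\le K(1+E)$, we have $|\psi_L-\psi_{L/2}|\le KL(1+\EE(L))$. We average over $I$ and use \eqref{flux} and $L/\tau=\eps_L^{1/2}$ to get
\[
\fint_I\phi_{L/2}*P\le(\gamma-1)\EE(L)+K\eps_L^{1/2}\big(1+\EE(L)\big).
\]
The average over $I$ of $\phi_{L/2}*(\rho|u|^2)$ is at most $K\eps_L(1+\EE(L))$, again by \eqref{flux}. Averaging \eqref{monotone} over $t'\in I$ completes the proof of \eqref{recursion}.

\emph{Step 4: iteration.} Since the total energy is bounded, $\EE(L)\to\norm{E_0}_\infty$ as $L\to\infty$. Applying \eqref{recursion} with $L=2,4,8,\dots$, we find
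\[
1+\EE(1)\le\big(1+\norm{E_0}_\infty\big)\prod_{j\ge1}\big(1+K\eps^{1/2}2^{-\frac{3j}{2r}}\big)\le\big(1+\norm{E_0}_\infty\big)\big(1+K\eps^{1/2}\big).
\]
Together with \eqref{cover}, this gives \eqref{improved}.
\end{proof}

\begin{cor}\label{cor-admissible}
There is $\ell_0>0$ which is admissible for every $T<T^*$.
\end{cor}

\begin{proof}
With $K$ as in \eqref{improved}, we require $K\eps^{1/2}\le\delta/2$. Choose $\ell_0$ so that
\[
\norm{\rho_0}_\infty\le\tfrac12\ell_0^{-\alpha},\qquad K\norm{E_0}_\infty\ell_0^\beta\le\delta/2 .
\]
For fixed $T$ the function $E$ is bounded, so $2^{-j}\ell_0$ is admissible for some large $j$. By Lemma \ref{lem-energy}, if $\ell\le\ell_0/2$ is admissible, then so is $2\ell$. After $j$ steps we reach $\ell_0$.
\end{proof}

\subsection{Estimates on the pressure and the material derivative}
We rescale once more, so that $\ell_0=1$. Then $\rho_0\le1/2$, Lemma \ref{lem-pointwise} holds for all $R\le1$, and \eqref{weak-global} holds with $k_1$ independent of $T$. For $t<T^*$, define the finite quantities
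\[
\mathcal P(t)=\sup_{[0,t]}\int\rho^{3\gamma}+\int_0^t\!\!\int\rho^{4\gamma},\qquad
\mathcal U(t)=\int_0^t\!\!\int|\nabla u|^4,
\]
\[
\mathcal H(t)=\operatorname*{ess\,sup}_{(0,t)}\int\rho|\dot u|^2+\int_0^t\!\!\int|\nabla\dot u|^2 .
\]

\begin{lem}\label{lem-P}
For all $t<T^*$, we have $\mathcal P(t)\le C+K\delta^{1/2}\,\mathcal U(t)$.
\end{lem}

\begin{proof}
Let $d\omega=R^{-\alpha(3\gamma-1)}\,dR/R$ on $(0,1)$, and set
\[
Z=\rho\int_0^1\Sigma_R^+\,d\omega,\qquad W=\rho\int_0^11_{\{\Sigma_R>0\}}\,d\omega .
\]
Integrate \eqref{Sigma-eq} over $\R^3\times(0,t)$ and then against $d\omega$. Since $\Sigma_R^+=0$ initially,
\begin{equation}\label{Z}
\nu\int Z(t)+\int_0^t\!\!\int PW\le\int_0^t\!\!\int\rho\int_0^1\big(|\phi_R*G|+|\CC_R|\big)1_{\{\Sigma_R>0\}}\,d\omega .
\end{equation}
For $j>0$, \eqref{pw3} and the substitution $y=R^\alpha\M\rho$ give
\[
\int_0^1R^{-\alpha j}\Lambda_R1_{\{\Sigma_R>0\}}\frac{dR}R\le\frac{(\M\rho)^j}{\alpha}\int_{1/2}^\infty y^{-j}(1+\log^+y)\frac{dy}y\le K(\M\rho)^j .
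\]
By \eqref{pw1}, \eqref{pw2} and $\beta=\alpha\gamma$, the right side of \eqref{Z} is therefore at most
\[
K\int_0^t\!\!\int\Big(\delta(\M\rho)^{4\gamma}+g\,(\M\rho)^{4\gamma-\gamma/s}+\delta^{1/2}(\M\rho)^{3\gamma}\mathcal D\Big).
\]
The maximal theorem gives $\norm{\mathcal D}_4\le K\norm{\nabla u}_4$, because $7/2<4$. H\"older's inequality gives
\[
\int_0^tg\int\rho^{4\gamma-\gamma/s}\le\int_0^tg\Big(\int\rho^{3\gamma}\Big)^{\frac1s}\Big(\int\rho^{4\gamma}\Big)^{1-\frac1s}\le\eps\,\mathcal P(t).
\]
Hence
\begin{equation}\label{Z2}
\int Z(t)+\int_0^t\!\!\int PW\le K(\delta^{1/2}+\eps)\mathcal P(t)+K\delta^{1/2}\mathcal U(t).
\end{equation}

It remains to bound the left side from below. Fix $\kappa=\kappa(\gamma)\in(0,1)$ such that $\kappa^n\int(\M f)^n\le\frac12\int|f|^n$ for $n=3\gamma$ and $n=4\gamma$. Let
\[
S=\{\rho\ge e^3,\ \rho\ge\kappa\M\rho\}.
\]
At a point of $S$, consider the radii with $e^2\le R^\alpha\rho\le e^3$. They satisfy $R\le1$ and $\Lambda_R\le4+\log(1/\kappa)$. By \eqref{pw1}, $\Sigma_R\ge1$ for these radii if $\delta$ is small. Thus $\rho^{3\gamma}\le K\min\{Z,W\}$ on $S$.

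On the other hand, for $n=3\gamma$ and $n=4\gamma$,
\[
\int\rho^n\le\int_S\rho^n+\kappa^n\int(\M\rho)^n+K\int\rho\le\int_S\rho^n+\frac12\int\rho^n+C .
\]
It follows that $\int\rho^{3\gamma}\le K\int Z+C$ and $\int\rho^{4\gamma}\le K\int PW+C$. We insert this in \eqref{Z2}, take the supremum in time, and absorb the term $K(\delta^{1/2}+\eps)\mathcal P(t)$.
\end{proof}

\begin{lem}\label{lem-Hoff}
For all $t<T^*$, we have $\mathcal P(t)+\mathcal U(t)+\mathcal H(t)\le C$.
\end{lem}

\begin{proof}
As in \cite{SWZ}, we split off the part of the velocity generated by the pressure. Let $h=\nu^{-1}\nabla\Delta^{-1}P$ and $v=u-h$. Then $\mu\Delta v+(\mu+\lambda)\nabla\dv v=\rho\dot u$. So $\nabla h$ and $\nabla^2v$ are Calder\'on--Zygmund transforms of $P$ and $\rho\dot u$, respectively. For every $L>0$,
\begin{align*}
|\nabla u|&\le|\nabla v-\phi_L*\nabla v|+|\phi_L*\nabla u|+|\phi_L*\nabla h|+|\nabla h|\\
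&\le KL\,\M(\nabla^2v)+KL^{-1}\M u+K\M(\nabla h).
\end{align*}
Optimizing in $L$ at each point, in the manner of Hedberg \cite{Hedberg}, we get
\[
|\nabla u|\le K\big(\M u\cdot\M(\nabla^2v)\big)^{1/2}+K\M(\nabla h).
\]
With $\frac1n=\frac12-\frac1r$, Lemma \ref{lem-Lorentz} gives
\[
\norm{\nabla u}_4^4\le Kg^2\norm{\rho\dot u}_{n,2}^2+K\norm{P}_4^4 .
\]
We combine this with Lemma \ref{lem-P} and absorb $K\delta^{1/2}\mathcal U$. Then \eqref{Hoff}, in which the time before $T_1$ contributes only a constant, yields
\begin{equation}\label{PUH}
\mathcal P(t)+\mathcal U(t)+\mathcal H(t)\le C+K\int_0^tg^2\norm{\rho\dot u}_{n,2}^2 .
\end{equation}

Let $X=\int\rho|\dot u|^2$ and $Q=\int|\nabla\dot u|^2$. We split according to the level $k_1$ of Corollary \ref{cor-weak}:
\[
|\rho\dot u|\le|\sqrt\rho\,\dot u|^{\frac2s}\,|\dot u|^{1-\frac2s}\big(\rho1_{\{\rho>k_1\}}\big)^{1-\frac1s}+C\,|\sqrt\rho\,\dot u|^{1-\frac3r}|\dot u|^{\frac3r}.
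\]
We place $\sqrt\rho\,\dot u$ in $L^{2,2}$, $\dot u$ in $L^{6,2}$, and $\rho1_{\{\rho>k_1\}}$ in $L^{p,\infty}$. Both products then belong to $L^{n,2}$, since by \eqref{relations}
\[
\frac1s+\frac16\Big(1-\frac2s\Big)+\frac1p\Big(1-\frac1s\Big)=\frac12-\frac1r=\frac12\Big(1-\frac3r\Big)+\frac16\cdot\frac3r .
\]
By Lemma \ref{lem-Lorentz}(1), (4) and \eqref{weak-global},
\[
\norm{\rho\dot u}_{n,2}^2\le KX^{\frac2s}Q^{1-\frac2s}+CX^{1-\frac3r}Q^{\frac3r}.
\]
H\"older's inequality in time gives $\int_0^tg^2X^{2/s}Q^{1-2/s}\le\eps^2\mathcal H(t)$. Applying Young's inequality to the other term, we deduce from \eqref{PUH} that
\[
\mathcal P(t)+\mathcal U(t)+\mathcal H(t)\le C+\Big(K\eps^2+\frac14\Big)\mathcal H(t)+C\int_0^tg^{\frac{2r}{r-3}}X .
\]
We require $K\eps^2\le1/4$. Since $\frac{2r}{r-3}<s$ and $T^*<\infty$, the function $g^{2r/(r-3)}$ is integrable on $(0,T^*)$. Gronwall's inequality finishes the proof.
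\end{proof}

The last lemma uses the damping by the pressure along particle paths, an argument that goes back to Zlotnik \cite{Zlotnik}.

\begin{lem}\label{lem-final}
The estimate \eqref{goal} holds.
\end{lem}

\begin{proof}
The bound on $u$ follows from $\norm{u}_\infty\le K(\norm{\nabla u}_2+\norm{\nabla u}_4)$ and Lemmas \ref{lem-known}(1) and \ref{lem-Hoff}.

Let $M=\max_{\R^3\times[0,T]}\rho$. We may assume $M>1$. Take $n=6\gamma/(\gamma+1)$, so that $n>3$ and $\frac1n=\frac1{6\gamma}+\frac16$. Since $\Delta G=\dv(\rho\dot u)$, Lemma \ref{lem-Hoff} gives
\[
\norm{\nabla G}_n\le K\norm{\rho}_{6\gamma}\norm{\dot u}_6\le KM^{1/2}\norm{\rho}_{3\gamma}^{1/2}\norm{\nabla\dot u}_2\le CM^{1/2}\norm{\nabla\dot u}_2 .
\]
We also have $\norm{G}_\infty\le K(\norm{G}_4+\norm{\nabla G}_n)$. Using Lemma \ref{lem-Hoff} again,
\[
\int_0^T\norm{G}_\infty^2\,dt\le CM .
\]

As $u\in L^2(0,T;W^{1,\infty})$, particle paths are well defined, and $\nu\frac d{dt}\log\rho=-G-P$ along any path on which $\rho>0$. Take a path on which $\rho=M$ at some time $t_2$. Since $\rho_0\le1/2<M/2$, there is a last time $t_1<t_2$ at which $\rho=M/2$ on this path. Then
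\[
\nu\log2\le\int_{t_1}^{t_2}\big(\norm{G}_\infty-a(M/2)^\gamma\big)\,dt\le\frac{1}{4a(M/2)^{\gamma}}\int_0^T\norm{G}_\infty^2\,dt\le CM^{1-\gamma}.
\]
Because $\gamma>1$, this gives $M\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Suppose that $T^*<\infty$ and that \eqref{main} fails for a pair $(s,r)$ satisfying \eqref{index}, with $r_0<r<\infty$. Then $g\in L^s(0,T^*)$. By H\"older's inequality in time, we may decrease $s$ until equality holds in \eqref{index}. This value of $s$ is finite, because $r>r_0$. So \eqref{small} holds for $T_1$ close to $T^*$, with the $\eps=\eps(a,\gamma,\mu,\lambda,r)$ fixed above.

Lemma \ref{lem-final} now applies. After undoing the rescaling and the shift in time, it shows that $\rho\in L^\infty(0,T^*;L^\infty)$ and $u\in L^2(0,T^*;L^\infty)$. This contradicts Lemma \ref{lem-known}(3), and Theorem \ref{thm1} is proved. \qed

\section{Proof of Theorem \ref{thm2}}
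Take $r=r_0$ and $s=\infty$, and let $\eps_0$ be the corresponding $\eps$ of Section 3. It depends only on $a,\gamma,\mu,\lambda$. Suppose that $T^*<\infty$ and
\[
\limsup_{t\to T^*}\norm{u(t)}_{r_0,\infty}<\eps_0 .
\]
Then \eqref{small} holds for some $T_1<T^*$. In Section 3 the finiteness of $s$ was used only in the last subsection, to obtain \eqref{small}. Lemma \ref{lem-final} therefore gives \eqref{goal}, which contradicts Lemma \ref{lem-known}(3). This proves Theorem \ref{thm2}. \qed

\end{document}
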